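\documentclass[12pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[pdfborder={0 0 0}]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eqdef}{\triangleq}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bpsi}{{\bar{\psi}}}

\title{Common Knowledge, Transcribed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\citet{GM} redefine common knowledge so that it can arise without simultaneity. They prove that under their definition, two players who exchange timestamped signals reach common knowledge of all of their future signals, despite unknown delays and unsynchronized clocks. We give a short, self-contained proof of this theorem at full strength. It consists of two observations: every sufficiently late finite stretch of the conversation becomes common knowledge once it has been delivered, and a long enough stretch determines the rest. The proof uses no reachability analysis, meets of partitions, or fixed-point theorems. Agreement on posteriors follows in a few lines. We also give a direct proof of the same authors' equilibrium characterization for coordinated-attack games.
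\end{abstract}

\tableofcontents

\clearpage

{\raggedleft\small
\emph{``Verba volant, scripta manent.''}

\footnotesize ---Latin proverb

}

\section{Introduction}

Two people who talk face to face end up with a shared record of what was said. Two people who correspond over a slow channel seem to be worse off: some letters are always in transit, and neither person can tell what the other has read by now. \citet{HalpernM90} showed that even slight timing uncertainty can prevent new common knowledge from ever arising. \citet{GM}, henceforth GM, respond by evaluating each player's knowledge at a moment of her own. The formal statement that this resolves the difficulty is their Getting to Common Knowledge theorem (their Theorem~5): in a timestamped dialogue with finitely many initial conditions, everything that remains to be said eventually becomes common knowledge. Our main purpose is to give a simpler proof of this theorem.

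GM's proof follows the players' knowledge partitions. It first analyzes a chain of three signals to obtain common knowledge of the round-trip delay and of a bound on the offset between the clocks. It then applies a reachability characterization of common knowledge to show that one cell of the meet of two partitions is finite up to time shifts. Finally, it argues that both partitions eventually stop refining on that cell, and infers common knowledge of future signals from this. Along the way it draws on their Theorems~2 and~4 and Lemmas~3--5, and through them on the fixed-point theorems of Tarski and Kleene.

We follow the letters instead. Imagine that $\alpha$ and $\beta$ number their letters, and that each letter mentions the number of the one just received. Consider the fact ``the letters numbered $10$ through $20$, in both directions, read as follows.'' Once these letters have arrived, both players know this fact, since each wrote half of the letters and read the other half. Moreover, because of the numbers that the letters mention, the fact itself specifies when, on each reader's clock, they arrive. So there is a clock reading by which both players know the fact in \emph{every} history in which it is true, and this makes it common knowledge. Now replace $20$ by larger and larger numbers. With the arrival times fixed, the initial condition determines the whole correspondence, so the fact can become strictly stronger only finitely many times. From then on it specifies all future letters.

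This is the entire proof; \cref{attaining} writes it out. The only property of common knowledge that it needs is a two-line consequence of the definition. It also shows that \emph{any} two sufficiently late clock readings will do, and it exhibits the set over which one averages to obtain agreement on posteriors (\cref{using}).

GM's other principal result (their Theorem~7) describes a welfare-maximizing equilibrium of every coordinated-attack game. In \cref{game} we derive it from the same two-line property. The gain there is more modest. We keep GM's plan of comparing with full-information play, but dispense with their theory of co-occurrence and fixed points.

\subsection{Further Related Literature}

The models, the definition of common knowledge, and the results proved here are GM's, and theirs are the only earlier proofs of which we are aware. We also take from them the ideas of working in subjective time and of using timestamps to learn about timing. Establishing common knowledge through an event that is known whenever it is true goes back to \citet{Lewis69} and \citet{Aumann76}; see also \citet{MondererS89} and \citet{HalpernM90}.

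Without timing frictions, it is a familiar fact that the record of a conversation is such an event. This fact, together with a finiteness argument, underlies \citet{GeanakoplosP82}; \citet{DiTillioLS22} and \citet{GeanakoplosP23} study which records can occur. That players observe only certain combinations of delays and clock offsets is well known from clock synchronization \citep{LundeliusL84}, and it drives GM's impossibility result (their Theorem~1). Our contribution is to observe that a timestamped record fixes these combinations, and hence its own delivery schedule, so that the frictionless argument applies to it directly.

Evaluating each player's knowledge at a given reading of her own clock appears already in the timestamped common knowledge of \citet{HalpernM90}. \citet{SteinerS11} study how dated and undated messages with random delays affect common learning. The simulation of an arbitrary protocol by a full-information one, which GM and we both use for coordinated attack, is standard in distributed computing \citep[e.g.,][]{MosesT88}.

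\section{Preliminaries}\label{prelims}

\subsection{Model}

\paragraph{Events and Knowledge}
There are two players, $\alpha$ and $\beta$. When $i$ denotes one of them, $j$ denotes the other. There is a set $\Omega$ of \emph{histories} and a set $T$ of times, with $T=\NN=\{0,1,\ldots\}$ except in \cref{game}. Elements of $\Omega\times T$ are \emph{points}, and sets of points are \emph{events}. We identify a set of histories $A\subseteq\Omega$ with the event $A\times T$. An event \emph{occurs in} $\omega$ if it contains some point $(\omega,t)$.

Each player $i$ has a partition of the points, whose cells consist of points that she cannot tell apart. The event $K_i\phi$, that $i$ knows $\phi$, is the union of her cells that are contained in $\phi$. An event $\psi$ is \emph{$i$-local} if it is a union of her cells, that is, if $\psi=K_i\psi$.

\paragraph{Common Knowledge}
Let $\bpsi=(\psi_\alpha,\psi_\beta)$, where $\psi_i$ is $i$-local; we call such a pair a \emph{local pair}. For an event $\phi$, let $E_\bpsi\phi$ be the set of histories $\omega$ such that, for both players~$i$, the event $\psi_i$ occurs in $\omega$ and every point $(\omega,t)\in\psi_i$ lies in $K_i\phi$.

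\begin{definition}[Common Knowledge; GM, Definition~2]
An event $\phi$ is \emph{common knowledge in $\omega$ between $\alpha@\psi_\alpha$ and $\beta@\psi_\beta$} if $\omega$ belongs to
$C_\bpsi\phi\eqdef\bigcap_{m\ge1}E_\bpsi^m\phi$.
\end{definition}

We need only the following standard induction rule.

\begin{lemma}\label{induction}
If $A\subseteq E_\bpsi A$ and $A\subseteq\phi$, then $A\subseteq C_\bpsi\phi$.
\end{lemma}

\begin{proof}
Since $K_i$ is monotone, so is $E_\bpsi$. Hence $A\subseteq\chi$ implies $A\subseteq E_\bpsi A\subseteq E_\bpsi\chi$. Apply this to $\chi=\phi,\ E_\bpsi\phi,\ E_\bpsi^2\phi,\ldots$ in turn.
\end{proof}

\subsection{Dialogues with Timing Frictions}

We next recall GM's \emph{Bilateral Dynamically Consistent Model of Action and Knowledge with Timing Frictions}, or \emph{BDTF} (their Definition~1), written in terms of the players' own clocks.

\paragraph{Histories and Signals}
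Given a set $O$ of \emph{initial conditions}, the histories are all tuples $\omega=(o_\omega,z^\alpha_\omega,z^\beta_\omega,d^\alpha_\omega,d^\beta_\omega)$. Here $o_\omega\in O$, the integer $z^i_\omega\ge0$ is the \emph{birth date} of~$i$, and the integer $d^i_\omega\ge1$ is the \emph{delay} of signals sent to $i$. The \emph{subjective time} of $i$ at $(\omega,t)$ is $t-z^i_\omega$, and $[\tau_i=n]$ is the event that it equals $n$. For $n\ge0$, this event occurs exactly once in each history.

Write $s^i_\omega(n)$ for the signal that $i$ sends in $\omega$ at subjective time $n$, with $s^i_\omega(n)=\emptyset$ for $n<0$. (In GM's notation, this is $f_i(\omega,z^i_\omega+n)$.) A signal that leaves at time $n$ on $j$'s clock arrives at time $n+\ell^i_\omega$ on $i$'s clock, where
\[
\ell^i_\omega\eqdef z^j_\omega+d^i_\omega-z^i_\omega .
\]
We call this integer, which may be negative, the \emph{lag} of $i$. Thus at subjective time $p\ge1$, player $i$ receives
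\[
r^i_\omega(p)\eqdef s^j_\omega(p-\ell^i_\omega).
\]

\paragraph{Information}
From her birth on, a player knows her subjective time, so $[\tau_i=n]$ is $i$-local for $n\ge0$. (What she knows before birth plays no role.) Write $\omega\approx^i_n\omega'$ if she cannot tell $\omega$ at subjective time $n$ from $\omega'$ at subjective time $n$. Player $i$ has an \emph{initial partition} $P^0_i$ of $O$, and unrolling GM's recursive definition gives
\begin{equation}\label{view}
\omega\approx^i_n\omega'
\quad\iff\quad
\begin{array}{l}
o_\omega\text{ and }o_{\omega'}\text{ share a cell of }P^0_i,\text{ and}\\[2pt]
r^i_\omega(p)=r^i_{\omega'}(p)\text{ for all }1\le p\le n.
\end{array}
\end{equation}
Each player's signal is a function of her current cell. Since by \eqref{view} she forgets nothing,
\begin{equation}\label{recall}
\omega\approx^i_n\omega'
\quad\implies\quad
s^i_\omega(p)=s^i_{\omega'}(p)\text{ for all }p\le n.
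\end{equation}

\paragraph{Timestamps}
A BDTF has \emph{timestamps} if every signal sent from birth on identifies its \emph{date}, meaning its sender's subjective time, and also the date of the signal that the sender has just received, if there is one. The first requirement gives
\begin{equation}\label{date}
n\ge0\ \text{ and }\ s^i_\omega(n)=s^i_{\omega'}(n')\quad\implies\quad n'=n.
\end{equation}
At a subjective time $n>|\ell^i_\omega|$, player $i$ has just received a signal dated $n-\ell^i_\omega$. The second requirement therefore gives
\begin{equation}\label{lag}
n>|\ell^i_\omega|\ \text{ and }\ s^i_\omega(n)=s^i_{\omega'}(n)\quad\implies\quad \ell^i_{\omega'}=\ell^i_\omega.
\end{equation}

\section{Letting the Record Speak}\label{attaining}

We now prove GM's Theorem~5. They state it for some pair of times $\hat t_\alpha,\hat t_\beta$; we obtain it for all large pairs.

\begin{theorem}[Getting to Common Knowledge]\label{get-ck}
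Let $\omega$ be a history of a BDTF that has timestamps and finitely many initial conditions. There is $\hat t\in\NN$ such that for all $\hat t_\alpha,\hat t_\beta\ge\hat t$, the event
\[
\phi\eqdef\bigl\{\eta\in\Omega~\big|~s^i_\eta(n)=s^i_\omega(n)\text{ for both $i$ and all }n\ge\hat t_i\bigr\},
\]
which specifies all future signals, is common knowledge in $\omega$ between $\alpha@[\tau_\alpha=\hat t_\alpha]$ and $\beta@[\tau_\beta=\hat t_\beta]$.
\end{theorem}

The proof considers the set $A_m$ of histories whose record agrees with that of $\omega$ from a fixed date $k$ through date $m$. The first step shows that both players come to know $A_m$ whenever it is true. The second shows that $A_m$ eventually stops shrinking.

\begin{proof}
Fix an integer $k>\max\{|\ell^\alpha_\omega|,|\ell^\beta_\omega|\}$, and for $m\ge k$ let
\[
A_m\eqdef\bigl\{\eta\in\Omega~\big|~s^i_\eta(n)=s^i_\omega(n)\text{ for both $i$ and all }k\le n\le m\bigr\}.
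\]
By \eqref{lag}, all histories in $A_k$ have the same lags as $\omega$. Denote these by $\ell^\alpha$ and $\ell^\beta$.

\medskip\noindent
\emph{Step 1: If $\eta\in A_m$ and $\eta\approx^i_t\eta'$ with $t\ge m+k$, then $\eta'\in A_m$.}

Let $k\le n\le m$. Player $i$'s own signal dated $n$ is the same in $\eta$ and $\eta'$, by \eqref{recall}. As for $j$'s signal, we have $1\le n+\ell^i\le t$, so \eqref{view} gives
\[
s^j_\eta(n)=r^i_\eta(n+\ell^i)=r^i_{\eta'}(n+\ell^i)=s^j_{\eta'}(n+\ell^i-\ell^i_{\eta'}).
\]
By \eqref{date}, the last argument equals $n$. Hence $s^j_\eta(n)=s^j_{\eta'}(n)$ as well.

\medskip\noindent
\emph{Step 2: If $\eta,\eta'\in A_k$ and $o_\eta=o_{\eta'}$, then $s^i_\eta(n)=s^i_{\eta'}(n)$ for all $i$ and $n$.}

Otherwise, take a differing signal $s^i_\eta(n)$ that is sent earliest in the absolute time of $\eta$. Delays are positive, so the signals $s^j_\eta(p-\ell^i)$ with $1\le p\le n$ precede it, and are thus the same in $\eta'$. As the lags agree, these are the signals that $i$ receives through subjective time $n$ in both histories. So $\eta\approx^i_n\eta'$ by \eqref{view}, contradicting \eqref{recall}.

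\medskip
By Step~2, whether a history in $A_k$ belongs to $A_m$ depends only on its initial condition. Since $O$ is finite, the chain $A_k\supseteq A_{k+1}\supseteq\cdots$ is therefore constant from some index $M$ on. Put $\hat t\eqdef M+k$, let $\hat t_\alpha,\hat t_\beta\ge\hat t$, and let $\psi_i=[\tau_i=\hat t_i]$. Step~1 says that $A_M\subseteq E_\bpsi A_M$. Also, $\omega\in A_M=\bigcap_{m\ge k}A_m\subseteq\phi$. By \cref{induction}, $\omega\in C_\bpsi\phi$.
\end{proof}

GM remark at the end of their proof that the signals \emph{received} from these times on are common knowledge too. This also holds here. For $p\ge\hat t$ we have $p-\ell^i\ge k$, so $r^i_\eta(p)=s^j_\eta(p-\ell^i)$ is the same for all $\eta\in A_M$, and \cref{induction} applies again.

\section{Leveraging the Record: Agreement}\label{using}

GM combine their theorem with an agreement theorem to extend the conclusion of \citet{GeanakoplosP82} to dialogues with timing frictions. With the set $A_M$ at hand, the averaging argument of \citet{Aumann76} gives this at once.

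In the setting of \cref{get-ck}, $\Omega$ is countable. Fix a set $F\subseteq\Omega$ and a common prior on $\Omega$ under which every class of every relation $\approx^i_n$ has positive probability. Player $i$'s \emph{posterior} at subjective time $n$ is the probability of $F$ given her $\approx^i_n$-class.

\begin{corollary}[Agreement]
In the setting of \cref{get-ck}, suppose that each signal sent from birth on identifies its sender's posterior. Then there is a single number that equals both players' posteriors in $\omega$ at all subjective times $n\ge\hat t$.
\end{corollary}

\begin{proof}
Fix $i$ and $n\ge\hat t$. By Step~1, $A_M$ is a disjoint union of $\approx^i_n$-classes. On each of them, $i$ sends the signal $s^i_\omega(n)$, and so has the same posterior as in $\omega$. Averaging over these classes shows that this posterior is $\Pr(F\mid A_M)$, which depends on neither $i$ nor~$n$.
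\end{proof}

\section{Characterizing Equilibria Directly}\label{game}

We turn to GM's Theorem~7. Once again it suffices to find a set to which \cref{induction} applies. This time it is the set of states in which a given plan succeeds.

\subsection{Coordinated-Attack Games}

\paragraph{States}
Play takes place at the times $T=\{0,\ldots,99\}$. A state of nature specifies an \emph{attack prospect} $q\in\{0,1\}$, when (if ever) each player is born, when (if ever) she observes $q$, and a positive delay for each player's message at each time. There are finitely many states, and the players have an arbitrary common prior over them. The set $\Omega$ of histories is the support of this prior.

\paragraph{Views and strategies}
A player's \emph{view} is blank before her birth. From birth on, it lists her subjective time, the messages she has received with their subjective arrival times, and, if she has observed $q$, its value and the subjective time of that observation. At each time from birth on, she sends a finite string to the other player and may initiate an attack, which she can do at most once. A pure strategy makes these choices as a function of her view. (A view determines all of her earlier views, and hence her earlier choices.)

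\paragraph{Payoffs}
The attack \emph{succeeds} if $q=1$ and each player $i$ initiates an attack by absolute time $D_i$, where $D_\alpha=49$ and $D_\beta=99$. Both players get $1$ if the attack succeeds, $0$ if nobody attacks, and $-\infty$ otherwise. Call a strategy profile \emph{safe} if it yields $-\infty$ with probability zero.

\subsection{Equilibrium Characterization}

Under \emph{send-all} messaging, each player always sends her current view. Player $i$'s partition of $\Omega\times T$ groups together the points at which she has the same view under send-all messaging.\footnote{GM's rules of play discard an observation of $q$ scheduled before the observer's birth, whereas their explicit description of this partition retains it. Our proof works under either convention, provided that the game and the partition use the same one.} For a local pair $\bpsi$, let
\[
\phi_\bpsi\eqdef\bigl\{\omega\in\Omega~\big|~q_\omega=1\text{ and each $\psi_i$ occurs in $\omega$ by time }D_i\bigr\}.
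\]
The strategy $\sigma^{\mathrm{CK}}_i$ uses send-all messaging, and initiates an attack at the first time, if any, at which $\psi_i\cap C_\bpsi\phi_\bpsi$ holds for some local pair $\bpsi$. Off path it is arbitrary.

This rule depends only on $i$'s view. Indeed, at a point of $\psi_i\cap C_\bpsi\phi_\bpsi$, the event $E_\bpsi^{m+1}\phi_\bpsi$ holds for every $m$. So $i$'s cell lies in every $E_\bpsi^m\phi_\bpsi$, as well as in $\psi_i$.

\begin{theorem}\label{equilibrium}
In every coordinated-attack game as above, $\sigma^{\mathrm{CK}}=(\sigma^{\mathrm{CK}}_\alpha,\sigma^{\mathrm{CK}}_\beta)$ is safe and is a welfare-maximizing Nash equilibrium. Moreover, it Pareto dominates every safe profile, pure or mixed: in each state in $\Omega$, its payoff is at least the expected payoff of that profile.
\end{theorem}

\begin{proof}
Let $W\eqdef\bigcup_\bpsi C_\bpsi\phi_\bpsi$, where the union is over all local pairs.

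\medskip\noindent
\emph{Step 1: $\sigma^{\mathrm{CK}}$ pays $1$ on $W$ and $0$ elsewhere.}

Outside $W$, nobody attacks. If $\omega\in C_\bpsi\phi_\bpsi$, then $\phi_\bpsi$ is known at some point of~$\omega$, so $\omega\in\phi_\bpsi$. Thus $q_\omega=1$ and each $\psi_i\cap C_\bpsi\phi_\bpsi$ occurs by time $D_i$, so the attack succeeds.

\medskip\noindent
\emph{Step 2: A safe pure profile $\sigma$ succeeds only in $W$.}

A player's send-all view determines her view under $\sigma$. Indeed, each message in it is an earlier send-all view of the other player. Convert that view recursively, and replace the message by the one that $\sigma$ prescribes at the converted view. Since arrival times and observations depend only on the state, induction on time shows that this yields her view under $\sigma$. Hence the event $\psi_i$ that $i$ is now initiating an attack under $\sigma$ is $i$-local.

For this pair $\bpsi$, the set $A\eqdef\phi_\bpsi$ is by definition the set of states in which $\sigma$ succeeds. Each $\psi_i$ occurs in every history of $A$. Safety gives $\psi_i\subseteq A$, whence $\psi_i=K_i\psi_i\subseteq K_iA$. So $A\subseteq E_\bpsi A$, and \cref{induction} gives $A\subseteq C_\bpsi\phi_\bpsi\subseteq W$.

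\medskip
By the two steps, $\sigma^{\mathrm{CK}}$ is safe and Pareto dominates every safe pure profile. A safe mixed profile almost surely draws a safe pure one, so it is dominated too. Every other profile has expected payoff $-\infty$. Therefore $\sigma^{\mathrm{CK}}$ maximizes the players' common expected payoff over all profiles, and in particular neither player gains by deviating.
\end{proof}

\section{Discussion}

The proof of \cref{get-ck} separates the roles of its hypotheses. A signal's own date lets the recipient place it in the record. The date that it quotes makes the record determine its own delivery schedule. These two features suffice for Step~1, so every finite stretch of the record that starts late enough becomes common knowledge even when $O$ is infinite.

Finiteness of $O$ is used once, to pass from finite stretches to the entire future, and it cannot simply be dropped. If $\alpha$ privately knows an infinite sequence of bits and sends one more bit at each step, then $\beta$ never knows all of her future signals.

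Finally, the proof never needs to bound the individual delays or the offset between the clocks. Timing enters the players' experience only through the two lags, and these are written in the signals themselves.

\end{document}
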